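# Ranked Hebbian learning and self-control: retrieval from small cues in a fully connected low-activity network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parallel dynamics of a fully connected three-state network with a self-control threshold is analysed rigorously in the limit of low activity $a$, with all feedback retained. The Hebb rule is modified by giving the neurons of each pattern random ranks, which are used only during learning. A pattern can then be retrieved from any prescribed positive fraction of itself, at any loading below $4/5$ of $1/(2a|\ln a|)$. With the Hebb rule, this loading shrinks in proportion to the cue. The information gained in retrieval approaches $0.58$ bits per coupling, against the classical $0.18$ bits. The factor $4/5$ is shown to be optimal for activity-controlled retrieval with rules of this type. With hysteretic neurons the factor becomes $1$ and the gain $0.72$ bits.

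## I. Introduction

Networks storing patterns of low activity $a$ have a large capacity. For binary neurons, replica calculations give the critical loading $\alpha_c\simeq1/(2a|\ln a|)$, both for Hebbian and for optimal couplings [1,2]. Large basins of attraction require, in addition, a control of the activity during retrieval [3]. A self-control threshold proportional to the square root of the neural activity provides this autonomously [4].

Bollé and Dominguez Carreta [5] extended self-control to the fully connected three-state network. Using a Gaussian approximation for the feedback, together with simulations, they found larger basins than with a fixed threshold. They obtained $\alpha_c=O(|a\ln a|^{-1})$ and an information per coupling levelling off near $0.3$.

However, the basins still close as the loading approaches $\alpha_c$. Near capacity, almost all the information in the final state was already present in the cue. The information *gained* per coupling, called the completion capacity, is asymptotically $1/(8\ln2)\approx0.18$ bits for additive Hebbian learning and $(\ln2)/4$ bits for clipped learning [6,7]. To our knowledge these remain the best asymptotic values for pairwise autoassociative networks. Later work includes Bayesian rules [8], finite-size benchmarks of local rules [9], rigorous one-step results at activity $\ln N/N$ [10], and higher-order couplings [11].

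Here we show that this trade-off can be removed. We keep the neurons, the architecture and the form of the threshold of [5], and change only the weight with which a pair of active neurons enters the Hebb sum. With $\gamma=2\alpha a|\ln a|$, and a cue containing a fraction $m_0$ of the pattern, the results are as follows.

| Learning rule | Retrieval proved for | Supremum of the gain (bits per coupling) |
|---|---|---|
| Hebb | $\gamma<m_0$ | $1/(8\ln2)\approx0.18$ (known value) |
| Ranked, symmetric | $\gamma<1/2$, any $m_0>0$ | $1/(4\ln2)\approx0.36$ |
| Ranked | $\gamma<4/5$, any $m_0>0$ | $2/(5\ln2)\approx0.58$ |
| Ranked, with hysteresis | $\gamma<1$, any $m_0>0$ | $1/(2\ln2)\approx0.72$ |

Several ingredients have precedents. Recall by a front that grows from a seed is borrowed from successive decoding of superposition codes [12] and from spatial coupling [13]. The latter has been applied to memories for patterns lying in subspaces [14]. Couplings that depend on pattern-specific coordinates occur in multi-chart networks [15], a similar square-root growth occurs in the greedy submatrix search of [16], and hysteretic neurons were studied in [17]. Union bounds over neighbourhoods of a pattern go back to [18]. What is new is the ranked rule, the capacities it attains, and the matching upper bound.

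Section II defines the model and Section III the information gain. Section IV derives the macroscopic dynamics. Section V contains the retrieval theorem and the upper bounds, and Section VI discusses their scope.

## II. The model

There are $N$ neurons $\sigma_i\in\{0,\pm1\}$ and $p=\alpha N$ patterns. The entries $\xi_i^\mu$ are independent, equal to $\pm1$ with probability $a/2$ each and to $0$ otherwise. We write
$$M=aN,\qquad L=\ln(1/a).$$

When pattern $\mu$ is learned, each neuron draws an independent *rank* $x_i^\mu$, uniform on $[0,1]$. A *kernel* is a bounded measurable function $w$ on $[0,1]^2$ with $\iint w^2=1$, and we put $B=\sup|w|$. The couplings are
$$J_{ij}=\frac1M\sum_{\mu=1}^p w(x_i^\mu,x_j^\mu)\,\xi_i^\mu\xi_j^\mu\quad(i\ne j),\qquad J_{ii}=0. \tag{1}$$
This rule is local, additive and one-shot. The ranks are discarded after learning. The Hebb rule is the case $w=1$.

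The dynamics is
$$\sigma_{i,t+1}=\operatorname{sgn}(h_{i,t})\,\mathbf 1[\,|h_{i,t}|>\theta_t],\qquad h_{i,t}=\sum_jJ_{ij}\sigma_{j,t}. \tag{2}$$
We retrieve $\xi=\xi^1$, whose ranks are $x_i=x_i^1$. The overlap, activity-overlap and neural activity are
$$m_t=\frac1M\sum_i\xi_i\sigma_{i,t},\qquad n_t=\frac1M\sum_i\xi_i^2\sigma_{i,t}^2,\qquad q_t=\frac1N\sum_i\sigma_{i,t}^2 .$$

Throughout we take the limit
$$a\to0,\qquad a^2N\to\infty,\qquad 2\alpha aL\to\gamma\in(0,\infty).$$
This includes taking $N\to\infty$ first. The self-control threshold is
$$\theta_t=\lambda\sqrt{q_t/a},\qquad \lambda>\sqrt\gamma. \tag{3}$$
To leading order it is the threshold $\sqrt{2L}\sqrt{\alpha q_t}$ of [5] multiplied by the constant $\lambda/\sqrt\gamma$.

An event holds *with overwhelming probability* (w.o.p.) if its probability is eventually at least $1-e^{-cM}$ for some $c>0$. For random quantities, $o(1)$ means smaller than each fixed positive number w.o.p. Since $pe^{-cM}\to0$, such statements extend to all patterns at once when their cues are generated in the same way. The letter $C$ denotes absolute constants, and $|v|$ is the number of nonzero entries of a vector $v$. We ignore integer rounding, which affects only $o(1)$ terms.

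The *cue* $\sigma_0$ may depend on $\xi$ in any way, but it is independent of the ranks and of the other patterns. Its overlap, activity-overlap and relative activity $q_0/a$ converge w.o.p. to constants, denoted $m_0>0$, $n_0$ and $\rho_0$. Its *quality* is
$$\beta=m_0^2/\rho_0 .$$
Since $m_0\le n_0\le\min(1,\rho_0)$, we have $\beta\le n_0\le1$. An error-free fragment of the pattern has $\beta=m_0=n_0$. Wrong signs and spurious active neurons are also allowed.

## III. Mutual information

As in [5], let $I=S(\sigma)-S(\sigma|\xi)$ be the single-site mutual information between state and pattern, and let $i=\alpha I$ be the information per coupling. We compute it from the empirical joint distribution.

Suppose that $q/a$ is bounded. Then $S(\sigma)=qL+O(a)$. In the conditional entropy, the active sites of the pattern contribute $O(a)$. The other sites carry activity $q-an$ and contribute $(q-an)L+O(a)$. Hence
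$$I=anL+O(a),\qquad i_t=\tfrac12\gamma n_t+o(1).$$
If the pattern is retrieved up to $o(M)$ errors, the final information is $\gamma/2$ nats, and the gain over the cue is
$$\Delta i=\tfrac12\gamma(1-n_0). \tag{4}$$
The random ranks are not counted as information. A large gain requires retrieval at high loading from a small cue.

## IV. Threshold dynamics

### A. The noise

Let $W$ be the contribution of the patterns $\mu\ge2$ to $J$. The field in a state $\sigma$ is
$$h_i=\xi_i\,g_i(\sigma)+(W\sigma)_i,\qquad g_i(\sigma)=\frac1M\sum_{j\ne i}w(x_i,x_j)\xi_j\sigma_j .$$
Feedback makes $\sigma_t$ depend on $W$. We deal with this by bounding the noise for all relevant states simultaneously.

**Lemma 1.** *Fix $k,l>0$ and $0<y\le\gamma\sqrt{kl}/(16B)$. Uniformly over deterministic $u,v\in\{0,\pm1\}^N$ with $|u|\le kM$ and $|v|\le lM$,*
$$\mathbb P(u\cdot Wv\ge yM)\le\exp\Big[-(1-o(1))\frac{MLy^2}{\chi\gamma kl}\Big].$$
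*Here $\chi=1$ if $u$ and $v$ have disjoint supports, and $\chi=16$ in general.*

*Proof.* The quantity $u\cdot Wv$ is a sum of $p-1$ independent copies of
$$Z=\sum_{i\neq j}D_{ij}\xi_i\xi_j,\qquad D_{ij}=u_iv_jw(x_i,x_j)/M .$$
Assume first that the supports are disjoint, and let $0<\tau\sqrt{kl}\le L/(8B)$.

For $L\ge1$ and all real $z$, we have $\mathbb Ee^{z\xi_i}\le e^{z^2/L}$. For $|z|\ge L$ this follows from $|\xi_i|\le1$. For $|z|\le L$ it follows from
$$\mathbb Ee^{z\xi_i}\le1+a(e^{|z|}-1-|z|)\le1+az^2e^L/L^2=1+z^2/L^2 .$$
Fix the ranks and apply this bound first on the support of $u$ and then on that of $v$. This replaces the $\xi_i$ by Gaussians of variance $2/L$. The squared singular values $d_r^2$ of $D$ sum to at most $B^2kl$, so
$$\mathbb Ee^{\pm2\tau Z}\le\mathbb E\prod_r\big(1-16\tau^2d_r^2/L^2\big)^{-1/2}\le\big(1-16\tau^2B^2kl/L^2\big)^{-1/2}\le2/\sqrt3 .$$

Next, $\mathbb EZ=0$ and $\mathbb EZ^2\le a^2kl$. In the expansion of $\mathbb EZ^6$, only terms in which every index is repeated survive. There are at most $C(kM)^r(lM)^{r'}$ terms with $r\le3$ and $r'\le3$ distinct indices on the two supports. Each is at most $(B/M)^6a^{r+r'}$ in modulus. Since $aM\to\infty$, this gives $\mathbb EZ^6\le CB^6(a^2kl)^3$.

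The inequality $e^z\le1+z+z^2/2+|z|^3e^{|z|}/6$ and Cauchy–Schwarz now yield
$$\ln\mathbb Ee^{\tau Z}\le\tfrac12\tau^2a^2kl\,(1+CB^2aL). \tag{5}$$

For general supports, choose a uniformly random set $E$ of sites. Then $Z$ is four times the average over $E$ of the same expression with $u\mathbf 1_E$ and $v\mathbf 1_{E^c}$. By Jensen's inequality, (5) holds with $4\tau$ on the right, provided $4\tau\sqrt{kl}\le L/(8B)$.

Finally, $pa^2=(\gamma+o(1))M/(2L)$. Markov's inequality with $\tau=2Ly/(\chi\gamma kl)$ gives the claim. This $\tau$ is admissible by the assumption on $y$. ∎

Let $P$ be the support of $\xi$, and let $A$ be the union of $P$ with the support of the cue. The set $A$ is independent of $W$. W.o.p., $|P|=(1+o(1))M$ and $|A|\le RM$, where $R=2+\rho_0$.

**Proposition 1.** *For each $\eta>0$ and each sufficiently small fixed $\delta>0$, the following holds w.o.p., simultaneously for all states $\sigma$ with at most $4\delta M$ active sites outside $A$. Put $\rho=|\sigma|/M$.*

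*(i) Apart from at most $3\delta M$ sites,*
$$|h_i-\xi_ig_i(\sigma)|\le\eta\quad(i\in A),\qquad |h_i|\le\sqrt{\gamma\rho}+\eta\quad(i\notin A).$$

*(ii) At least $M$ sites outside $A$ have $|h_i|\ge\sqrt{\gamma\rho}-\eta$.*

*Proof.* We may assume $\eta\le\gamma/(8B)$, and it suffices to prove the statement with $4\eta$ in place of $\eta$. Condition on $A$, and call a ternary vector *internal* if it is supported in $A$.

There are at most $3^{RM}=e^{o(ML)}$ internal vectors. For fixed $k$, there are at most $e^{(1+o(1))kML}$ ternary vectors with at most $kM$ nonzero entries. We prove four bounds, each valid w.o.p.

*(a) For every internal $v$, at most $\delta M$ sites of $A$ have $|(Wv)_i|>\eta$.*

Otherwise some internal sign vector $u$ has $u\cdot Wv\ge\eta\delta M$. Apply Lemma 1 with $k=l=R$ and a small fixed $y\le\eta\delta$. Each pair $(u,v)$ has probability at most $e^{-cML}$, and there are $e^{o(ML)}$ pairs.

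*(b) For every internal $v$, at most $\delta M$ sites outside $A$ have $|(Wv)_i|>\sqrt{\gamma|v|/M}+\eta$.*

Round $|v|/M$ up to a positive multiple $l$ of $\eta^2/(4\gamma)$. Only finitely many values of $l$ occur. A violation gives a sign vector $u$ outside $A$ with $|u|=\delta M$ and $u\cdot Wv\ge yM$, where $y=\delta(\sqrt{\gamma l}+\eta/2)$.

For small $\delta$, Lemma 1 applies with $k=\delta$ and $\chi=1$. Its exponent is $\delta ML\,(1+\eta/(2\sqrt{\gamma l}))^2$. This exceeds the logarithm $(1+o(1))\delta ML$ of the number of pairs by a positive multiple of $ML$.

*(c) For every ternary $e$ with $|e|\le4\delta M$, at most $\delta M$ sites have $|(We)_i|>\eta$.*

Apply Lemma 1 with $k=\delta$, $l=4\delta$, $y=\eta\delta$ and $\chi=16$. The exponent is $ML\eta^2/(64\gamma)$, while the logarithm of the number of pairs is at most $(5\delta+o(1))ML$. It suffices to take $\delta<\eta^2/(320\gamma)$.

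*(d) For every internal $v$ with $l=|v|/M\ge4\eta^2/\gamma$, at least $2M$ sites outside $A$ have $|(Wv)_i|\ge\sqrt{\gamma l}-\eta$.*

For $\mu\ge2$ define
$$\Psi_\mu(x)=\frac1{\sqrt{a|v|}}\sum_jw(x,x_j^\mu)\xi_j^\mu v_j,\qquad X_\mu=\int_0^1\Psi_\mu^2,\qquad Y_\mu=\int_0^1|\Psi_\mu|^3 .$$
Then $\mathbb EX_\mu=1$ and $X_\mu\le Y_\mu^{2/3}$. Counting terms in the fourth moment, as in Lemma 1, gives $\mathbb EY_\mu\le CB^3$.

Given $\epsilon>0$, choose a constant $\Lambda$ so large that
$$\mathbb E\big[X_\mu\mathbf 1(Y_\mu>\Lambda)\big]\le\Lambda^{-1/3}\,\mathbb EY_\mu\le\epsilon/2 .$$
Call $\mu$ *regular* if $Y_\mu\le\Lambda$. By Hoeffding's inequality, the regular $X_\mu$ sum to at least $(1-\epsilon)p$, except with probability $e^{-cp}$. Since $p/M\to\infty$, this holds w.o.p. for all $v$ at once.

Now condition on all patterns and ranks at the sites of $A$. The fields
$$(Wv)_i=\frac{\sqrt{a|v|}}{M}\sum_{\mu\ge2}\xi_i^\mu\Psi_\mu(x_i^\mu),\qquad i\notin A,$$
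are independent, and each is a sum of independent symmetric terms. The regular terms have total variance at least $(1-\epsilon)\alpha al$. Their Berry–Esseen error is $O((ap)^{-1/2})=o(a\sqrt L)$. By symmetry, adding the other terms lowers a two-sided tail probability by at most a factor of two.

The Gaussian tail at level $\sqrt{\gamma l}-\eta$ has exponent at most
$$(1+o(1))\,L\,\frac{(1-\eta/\sqrt{\gamma l})^2}{1-\epsilon}.$$
For small $\epsilon$ this is below $(1-2c)L$ for some $c>0$, uniformly in $l\le R$. Each site therefore reaches the level with probability at least $a^{1-c}$. By Chernoff's bound, fewer than $2M$ sites do so with probability at most $\exp(-a^{-c}M/16)$. A union bound over $v$ proves (d).

To conclude, write $\sigma=v+e$, where $v$ is the restriction of $\sigma$ to $A$. Bounds (a)–(c) give (i). For (ii), take $\sqrt{4\gamma\delta}\le\eta$, so that $\sqrt{\gamma|v|/M}\ge\sqrt{\gamma\rho}-\eta$. The claim is trivial if $\sqrt{\gamma\rho}\le4\eta$, and otherwise follows from (c) and (d). ∎

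Thus the noise produces a sharp ceiling $\sqrt{\gamma q/a}$ among the inactive sites, and it is negligible on the sites of the pattern. The threshold (3) stays just above this ceiling.

### B. Evolution equations

Let $w\ge0$. For $S\subset[0,1]$, with Lebesgue measure $|S|$, put $G_S(x)=\int_Sw(x,y)\,dy$. Define
$$S_1=\{x:m_0G_{[0,1]}(x)>\lambda\sqrt{\rho_0}\},\qquad S_{t+1}=\{x:G_{S_t}(x)>\lambda\sqrt{|S_t|}\}. \tag{6}$$

**Proposition 2.** *Let $\lambda>\sqrt\gamma$ and fix $T$. Suppose that $S_1,\dots,S_T$ have positive measure, and that equality in their defining conditions occurs only on null sets. Then, for $1\le t\le T$,*
$$\sigma_{i,t}=\xi_i\mathbf 1[x_i\in S_t]\quad\text{at all but }o(M)\text{ sites}. \tag{7}$$
*If also $S_T=[0,1]$ up to a null set and $\inf_xG_{[0,1]}(x)>\lambda$, then $\sup_{t\ge T}|\sigma_t-\xi|=o(M)$.*

*Proof.* Condition on $\xi$, $\sigma_0$ and $x_i$, and apply Hoeffding's inequality to the other ranks. A union bound over $i$ gives
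$$g_i(\sigma_0)=m_0G_{[0,1]}(x_i)+o(1)\quad\text{uniformly in }i. \tag{8}$$
In the same way, for a fixed set $S$, the state with entries $\xi_j\mathbf 1[x_j\in S]$ has signal $G_S(x_i)+o(1)$ and relative activity $|S|+o(1)$. Changing $o(M)$ entries changes these quantities by $o(1)$.

Assume (7) at time $t$, or use (8) if $t=0$, and apply Proposition 1(i) with $\eta$ small. The non-exceptional sites outside $A$ are switched off, because $\lambda>\sqrt\gamma$ and the activity is bounded below. Those in $A\setminus P$ are switched off because their field is at most $\eta$. Those in $P$ follow (6), with the correct sign, unless their limiting signal lies within $2\eta$ of the limiting threshold.

The measure of this last set of ranks tends to zero with $\eta$. Since $\eta$ and $\delta$ can be taken arbitrarily small, (7) follows at time $t+1$.

For the last assertion, fix $\eta$ and then $\delta$ small compared with $\lambda-\sqrt\gamma$ and $\inf G_{[0,1]}-\lambda$. Every state with $|\sigma-\xi|\le4\delta M$ has threshold $\lambda+O(\delta)$ and signal $G_{[0,1]}(x_i)+O(B\delta)$. By Proposition 1(i), its image differs from $\xi$ at no more than $3\delta M$ sites. This holds for all such states on a single event, so it can be iterated for all time. ∎

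We shall also use *hysteresis* with a parameter $b\in(0,1)$. By this we mean that the first update uses the threshold $4\theta_0$, and that at later updates the neurons that are already active use $b\theta_t$. The proof of (7) applies to this dynamics too, because only $o(M)$ sites outside $P$ ever receive the lower threshold in a bounded time. In (6), one replaces $\lambda$ by $4\lambda$ in the definition of $S_1$, and by $b\lambda$ for $x\in S_t$ in the definition of $S_{t+1}$.

## V. Results

### A. Retrieval with self-control

**Theorem 1.** *Fix $\beta_*\in(0,1]$. In each case below there are a kernel, a constant $\lambda>\sqrt\gamma$ and a time $T$, depending only on $\gamma$ and $\beta_*$, such that any given cue of quality $\beta\ge\beta_*$ leads to $|\sigma_t-\xi|=o(M)$ for $t\ge T$.*

*(a) $\gamma<\beta_*$, with the Hebb rule and $T=1$.*

*(b) $\gamma<1/2$, with symmetric couplings.*

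*(c) $\gamma<4/5$.*

*(d) $\gamma<1$, with hysteresis.*

*In (a)–(c) the conclusion holds uniformly over all $t\ge T$. In (d) it holds for each fixed $t\ge T$. For fixed $\gamma$, one can take $T=O(1+\ln(1/\beta_*))$.*

The idea is to let the neurons switch on in order of rank. A neuron of rank $x$ is recruited when only a fraction $x$ of the pattern is active. The noise ceiling is then only $\sqrt{\gamma x}$, so it is enough to give this neuron weights of size $x^{-1/2}$ from the lower ranks. Their squared norm is $1$, whatever $x$ is. Weaker weights from the higher ranks keep the neuron on as the threshold rises.

*Proof.* For (a), take $\sqrt\gamma<\lambda<\sqrt{\beta_*}$. Then $S_1=[0,1]$ and $G_{[0,1]}=1>\lambda$, so Proposition 2 applies.

For the other cases, choose $b$ and $\lambda$ with
$$\gamma<\lambda^2<\frac4{4+b^2}. \tag{9}$$
Take $b=2$ in (b), and $b>1$ close to $1$ in (c). In (d), take $b\in(0,1)$ small and $\lambda>1/2$, and use the same $b$ for the hysteresis.

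Put $H=4/\sqrt{\beta_*}$ and, for a small $\varepsilon>0$, put $\bar x=\max(x,\varepsilon)$. Define
$$\tilde w(x,y)=H\,\mathbf 1[x\le\varepsilon]+H\,\mathbf 1[y\le\varepsilon]+\begin{cases}\bar x^{-1/2},&y\le\bar x,\\[2pt] \tfrac b2\,y^{-1/2},&y>\bar x,\end{cases}\qquad w=\frac{\tilde w}{\|\tilde w\|_2}. \tag{10}$$
This kernel is bounded and nonnegative. For $b=2$ the last term is $\max(x,y,\varepsilon)^{-1/2}$, so $J$ is symmetric. We call $[0,\varepsilon]$ the *seed*.

The last term of $\tilde w$ has squared norm
$$\int_0^1\Big(1+\frac{b^2}4\ln\frac1{\bar x}\Big)dx=1+\frac{b^2}4(1-\varepsilon).$$
Hence
$$1\le\|\tilde w\|_2\le\sqrt{1+b^2/4}+2H\sqrt\varepsilon .$$
By (9), we can take $\varepsilon$ to be a small multiple of $\beta_*$ such that $H\varepsilon<1$ and $\ell:=\lambda\|\tilde w\|_2<1$, with $\ell$ bounded away from $1$ independently of $\beta_*$.

For $s\in[\varepsilon,1]$, the function $\Gamma_s=\|\tilde w\|_2\,G_{[0,s]}$ is
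$$\Gamma_s(x)=H\varepsilon+Hs\,\mathbf 1[x\le\varepsilon]+\begin{cases}b\sqrt s+(1-b)\sqrt{\bar x},&x\le s,\\[2pt] s/\sqrt x,&x>s.\end{cases} \tag{11}$$
In these units the first step of (6) compares $\sqrt\beta\,\Gamma_1$ with $\ell$. A later step, starting from $[0,s]$, compares $\Gamma_s$ with $\ell\sqrt s$.

*Cases (b) and (c).* As $b>1$, the function $\Gamma_s$ is nonincreasing, and strictly decreasing outside the seed. On the seed, $\sqrt\beta\,\Gamma_1\ge4>\ell$. Thus $S_1$ is an initial interval of length $s_1\ge\varepsilon$.

Suppose $S_t$ is an initial interval of length $s\ge\varepsilon$. For $x\le s$ we have $\Gamma_s(x)\ge\sqrt s>\ell\sqrt s$. For $s<x<s/\ell^2$ we have $\Gamma_s(x)\ge s/\sqrt x>\ell\sqrt s$. So $S_{t+1}$ is an initial interval of length
$$s_{t+1}\ge\min(1,\,s_t/\ell^2). \tag{12}$$
At each step, equality with the threshold occurs at no more than one point.

The interval has full length by the time
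$$T=1+\Big\lceil\frac{\ln(1/\varepsilon)}{\ln(1/\ell^2)}\Big\rceil .$$
Moreover, $\inf G_{[0,1]}\ge1/\|\tilde w\|_2>\lambda$. Proposition 2 gives the result.

*Case (d).* On the seed, $\sqrt\beta\,\Gamma_1\ge4>4\ell$. Outside it, $\sqrt\beta\,\Gamma_1\le1+H\varepsilon<2<4\ell$. Hence $S_1=[0,\varepsilon]$.

Starting from $[0,s]$, the active ranks stay active, because $\Gamma_s\ge b\sqrt s>b\ell\sqrt s$ there. For $x>s$ the function $\Gamma_s$ is strictly decreasing, and it exceeds $\ell\sqrt s$ when $x<s/\ell^2$. So (12) holds again, and (7) gives the result at each fixed $t\ge T$. ∎

Now let the cue be a small fragment, and let $\gamma$ approach the stated bounds. By (4), the gain approaches $1/4$, $2/5$ and $1/2$ nats in cases (b), (c) and (d). In case (a), the gain $m_0(1-m_0)/2$ is at most $1/8$ nats. These are the entries of the table.

All entries are normalised by the $N^2$ directed couplings. Normalising by independent parameters doubles the two symmetric entries, and every ranked rule still exceeds the Hebb rule.

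**Binary patterns.** Theorem 1 also holds for $\{0,1\}$ neurons and patterns, the setting of [1,6,7]. Use $\xi_i^\mu-a$ in (1), and a one-sided threshold in (2). Lemma 1 needs only centred entries of modulus at most $1$ and variance at most $a$. The signal changes by $O(aB)$. Proposition 1(i), Proposition 2 and (4) therefore carry over.

### B. Upper bounds

We return to three-state neurons without hysteresis. We now allow any kernel and any nonnegative thresholds $\theta_0,\theta_1,\dots$ common to all neurons. The thresholds may even depend on $J$ and $\xi$.

Fix $r\in(0,1)$. A trajectory is an *$(r,\delta)$-controlled retrieval* if there is a time $T\ge2$, of any size, with the following properties:

- For $1\le t\le T$, we have $q_t\ge ra$, and at most $\delta M$ sites have $\sigma_{i,t}\notin\{0,\xi_i\}$.
- Both $\sigma_{T-1}$ and $\sigma_T$ differ from $\xi$ at no more than $\delta M$ sites.

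The trajectories in Theorem 1(a)–(c) are of this type for some $r$ and every $\delta>0$.

We need one deterministic inequality. For $0\le z<z'$ put
$$\omega(z,z')=\frac{\sqrt{z'}-\sqrt z}{\sqrt{z'}+\sqrt z}.$$

**Lemma 2.** *Let $f$ be a function on a finite set with uniform average $\langle\cdot\rangle$, and let $0=z_0<z_1<\dots<z_n=1$. Suppose that for each $j\ge1$ there is a set $V_j$ of relative size $z_j$ with $\langle f\mathbf 1_{V_j}\rangle\ge\sqrt{z_j}$. Then*
$$\langle f^2\rangle\ge1+\sum_{j=1}^{n-1}\omega(z_j,z_{j+1})+(\langle f\rangle-1)^2 .$$

*Proof.* Replace $f$ by its decreasing rearrangement on $[0,1]$. The hypotheses then hold with $V_j=[0,z_j]$.

Let $\varphi$ be the slope of the piecewise linear interpolation of $\sqrt z$ at the points $z_j$. By concavity, $\varphi$ is a nonnegative combination of the indicators of the intervals $[0,z_j]$. Also $\int_0^{z_j}\varphi=\sqrt{z_j}$. Therefore $\langle(f-\varphi)\varphi\rangle\ge0$, and
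$$\langle f^2\rangle\ge\langle\varphi^2\rangle+\langle(f-\varphi)^2\rangle\ge\langle\varphi^2\rangle+(\langle f\rangle-1)^2 .$$
Finally, $\langle\varphi^2\rangle=\sum_{j=0}^{n-1}\omega(z_j,z_{j+1})$ and $\omega(0,z_1)=1$. ∎

**Theorem 2.** *Fix a kernel, a cue and $r$. In each case below, for all sufficiently small $\delta$, w.o.p. no admissible threshold sequence produces an $(r,\delta)$-controlled retrieval.*

*(a) $w=1$ and $\gamma>\beta$.*

*(b) $\gamma>1$.*

*(c) $\beta\le4/9$ and $\gamma>4/5$.*

*(d) The threshold is constant in time, $n_0<2^{-K}$ for an integer $K\ge1$, and $\gamma>2/K$.*

*Proof.* Suppose such a trajectory exists. Let $U_t=\{i\in P:\sigma_{i,t}=\xi_i\}$ and $u_t=|U_t|/|P|$. For small $\delta$, we have $u_t\ge r/2$ for $1\le t\le T$.

Proposition 1(ii) forces
$$\theta_t\ge\sqrt{\gamma q_t/a}-\eta\qquad(0\le t<T),$$
since otherwise $M$ wrong neurons would fire. By Proposition 1(i), apart from a fraction $4\delta$ of $P$, every $i\in U_{t+1}$ satisfies
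$$g_i(\sigma_t)\ge\theta_t-\eta\ge\sqrt{\gamma q_t/a}-2\eta. \tag{13}$$

*(a)* Here $g_i(\sigma_0)=m_0+o(1)$, which is below $\sqrt{\gamma\rho_0}-2\eta$ for small $\eta$. Thus $u_1\le4\delta$, a contradiction.

For the other cases, fix $\gamma'<\gamma$ that still satisfies the stated inequality. Let $\langle\cdot\rangle$ be the average over $P$. Put $f_i(j)=w(x_i,x_j)$ for $j\ne i$, and $f_i(i)=0$. McDiarmid's inequality for the ranks gives
$$\frac1{|P|}\sum_{i\in P}\langle f_i^2\rangle=1+o(1). \tag{14}$$

For $t\ge1$, we have $g_i(\sigma_t)=\langle f_i\mathbf 1_{U_t}\rangle+O(B\delta)+o(1)$ and $q_t/a\ge u_t-o(1)$. The argument for (8), which does not use the sign of $w$, gives $g_i(\sigma_0)=m_0\langle f_i\rangle+o(1)$.

Take $\eta$ and then $\delta$ small. Then (13) yields the following inequalities, each with an exceptional fraction at most $6\delta$ of $P$:
$$\langle f_i\mathbf 1_{U_t}\rangle\ge\sqrt{\gamma'u_t}\qquad(i\in U_{t+1},\ 1\le t<T), \tag{15}$$
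$$\langle f_i\rangle\ge\sqrt{\gamma'/\beta}\qquad(i\in U_1), \tag{16}$$
$$\langle f_i\rangle\ge\sqrt{\gamma'}\qquad(i\in P). \tag{17}$$
The last one comes from the step $T-1\to T$.

*(b)* By (17), $\langle f_i^2\rangle\ge\gamma'>1$ for all but a fraction $6\delta$ of the sites. This contradicts (14).

*(c)* As $T$ is unrestricted, we use (15) only at a bounded number of times, selected backwards. Fix a small $\epsilon>0$, take $2\delta\le\epsilon$, and set $r_0=1$.

Given $r_{k-1}$, stop if $u_1\ge r_{k-1}-\epsilon$. Otherwise, let $t_k+1\ge2$ be the first time at which $u_{t_k+1}\ge r_{k-1}-\epsilon$, and set $r_k=u_{t_k}$. Such a time exists, because $u_T\ge1-\epsilon$ if $k=1$, and $u_{t_{k-1}}=r_{k-1}$ if $k>1$.

Since $r_k<r_{k-1}-\epsilon$, the construction stops after $\nu\le1/\epsilon$ steps. At that point $u_1\ge r_\nu-\epsilon$ and $r_\nu\ge r/2$.

Put $\omega_k=\omega(r_k,r_{k-1})$. For a non-exceptional $i$, apply Lemma 2 to $f_i/\sqrt{\gamma'}$. As nodes, use $1$ and those $r_k$ for which $i\in U_{t_k+1}$. The next node above $r_k$ is at least $r_{k-1}$, and $\omega$ increases in its second argument. If $i\in U_1$, then (16) and $\beta\le4/9$ make the last term of the lemma at least $1/4$. Thus
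$$\frac{\langle f_i^2\rangle}{\gamma'}\ge1+\sum_{k=1}^\nu\omega_k\mathbf 1[i\in U_{t_k+1}]+\frac14\mathbf 1[i\in U_1].$$
The right side is at most $\nu+2$, and the exceptional fraction is at most $6(\nu+2)\delta$. Averaging over $i$ and using (14),
$$\frac{1+o(1)}{\gamma'}\ge1+\sum_{k=1}^\nu(r_{k-1}-\epsilon)\,\omega_k+\frac{r_\nu-\epsilon}4-6(\nu+2)^2\delta .$$
Now
$$r_{k-1}\omega_k=\frac{r_{k-1}(r_{k-1}-r_k)}{(\sqrt{r_{k-1}}+\sqrt{r_k})^2}\ge\frac{r_{k-1}-r_k}4,\qquad \omega_k=\tanh\Big(\frac14\ln\frac{r_{k-1}}{r_k}\Big)\le\frac14\ln\frac{r_{k-1}}{r_k}.$$
Both bounds telescope, and we obtain
$$\frac{1+o(1)}{\gamma'}\ge\frac54-\frac\epsilon4\Big(1+\ln\frac2r\Big)-6\Big(\frac1\epsilon+2\Big)^2\delta .$$
Choosing $\epsilon$ and then $\delta$ small contradicts $\gamma'>4/5$.

*(d)* The last step forces the constant threshold to satisfy $\theta\ge\sqrt\gamma-2\eta$. For $1\le k\le K$, let $t+1\ge1$ be the first time at which $u_{t+1}\ge2^{-k}$. Then $u_t<2^{-k}$ if $t\ge1$, and $n_0<2^{-k}$ if $t=0$. In either case, Cauchy–Schwarz gives
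$$g_i(\sigma_t)\le2^{-k/2}\langle f_i^2\rangle^{1/2}+O(B\delta)+o(1).$$
By (13), a fraction at least $2^{-k}-4\delta$ of $P$ has $\langle f_i^2\rangle\ge2^k\gamma'$. The average in (14) is therefore at least
$$\sum_{k=1}^K2^{k-1}\gamma'(2^{-k}-4\delta)\ge\frac{\gamma'K}2-2^{K+2}\gamma'\delta .$$
This exceeds $1$ for small $\delta$, a contradiction. ∎

Theorems 1 and 2 give three conclusions about controlled retrieval.

1. For the Hebb rule, the boundary of the basin is exactly $m_0^2/\rho_0=\gamma$. Since $\beta\le n_0$, no threshold schedule gains more than $1/8$ nats.
2. Optimised over kernels, the capacity is exactly $\gamma=4/5$ for every $0<\beta\le4/9$, and self-control attains it. Better cues have $n_0>4/9$ and $\gamma\le1$, so they gain less than $5/18$ nats. The optimal gain over all kernels and cues is therefore exactly $2/5$ nats.
3. With a fixed threshold, the capacity of every kernel tends to zero with the size of the cue. A time-dependent threshold is thus indispensable for the effect.

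## VI. Concluding remarks

Ranked learning lets a self-controlled network complete a pattern from an arbitrarily small fraction of it at $80\%$ of the loading $1/(2a|\ln a|)$. The completion capacity is $16/5$ times the classical Hebbian value. With hysteresis, the loading reaches Gardner's sparse-limit value and the completion capacity is four times the classical one. No Gaussian assumption on the feedback is made.

For the plain Hebb rule and a perfect cue, Theorem 1(a) shows that the total information can approach $1/2$ nats. This agrees with the replica prediction [1], and shows that the plateau near $0.3$ found in [5] is not the limiting optimum.

The results have the following limits:

- They are asymptotic. Convergence in $a$ is slow already for the Hebb rule [19], and we make no quantitative claim at activities such as $a=0.01$.
- Retrieval means $o(aN)$ errors rather than none, and the kernel depends on the smallest cue quality to be served.
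- The borderline threshold $\lambda=\sqrt\gamma$ is not covered by Theorem 1.
- The result with hysteresis is proved for bounded times.
- The upper bounds concern rules of the form (1) and controlled trajectories. They do not exclude retrieval through states of vanishing activity or with many wrong neurons.
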